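\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CR}{\mathscr{R}}
\newcommand{\Rlog}{\mathscr{R}_{\log}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A residue proof of Xie's formula for derivatives of Frobenius
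and of Hodge--Tate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie extended the Colmez--Greenberg--Stevens formula to trianguline
families of Galois representations of any dimension. We give a short
proof of his theorem that uses no cohomology. A single matrix entry of
the identity $\nabla\varphi=\varphi\nabla$ gives a scalar differential
equation on an annulus, and the formula follows by taking its residue.
\end{abstract}

\section*{Introduction}

Consider an elliptic curve over $\BQ$ with split multiplicative
reduction at $p$ and Tate period $q$. The exceptional zero conjecture
of Mazur, Tate and Teitelbaum \cite{MTT} involves its $\CL$-invariant
$\log(q)/v_p(q)$. The local half of the proof of this conjecture by
Greenberg and Stevens \cite{GS} is the identity
\[
\frac{\log(q)}{v_p(q)}=-2\,\frac{\alpha'(2)}{\alpha(2)},
\]
where $\alpha(k)$ is the $U_p$-eigenvalue in weight $k$ of the Hida
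family through the curve. Colmez \cite{Cz2010} proved such an identity
for two-dimensional trianguline families that need not be ordinary.
Later work includes the following.

(1) In rank two, Zhang \cite{Zhang} allowed a finite extension of
$\BQ_p$ as base field, and Pottharst \cite{Pott} treated non-\'etale
$(\varphi,\Gamma)$-modules by a short cup product argument. See also
Benois \cite{Ben2010}.

(2) Xie \cite{Xie1} found a formula in every dimension, one for each
``strongly marked index'' of a refinement. In \cite{Xie2} he extended it
to $B$-pairs over finite extensions of $\BQ_p$, with Frobenius not
necessarily semisimple.

(3) Ding \cite{Ding} proved a formula of this type for non-critical
special trianguline modules of any rank. He \cite{He} recently treated
non-critical semistable modules with distinct Frobenius eigenvalues and
general monodromy.

The purpose of this note is to give a simpler proof of the main theorem
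of \cite{Xie1}. That theorem allows critical refinements, repeated
weights and repeated eigenvalues.

A triangulation of a family $\CV$ is a full flag of its
$(\varphi,\Gamma)$-module whose graded pieces are attached to characters
$\delta_1,\dots,\delta_n$ of $\BQ_p^\times$. We write $w_{\delta_i}$ for
their weights. At a semistable point the triangulation induces a full
flag $\CF$, called a refinement, of the filtered $(\varphi,N)$-module.
Roughly, an index $s$ is strongly marked with partner $t>s$ if $N$ links
the $t$-th step of $\CF$ to the $s$-th, and the Hodge filtration singles
out a line in the resulting plane. The slope of that line is the
$\CL$-invariant. Definition \ref{defn:marked} makes this precise.

\begin{thm}[{\cite[Theorem 0.2]{Xie1}}]\label{thm:main}
Let $\CV$ be a representation of $G_{\BQ_p}$ over an affinoid
$E$-algebra $S$, equipped with a triangulation with parameters
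$(\delta_1,\dots,\delta_n)$. Let $z\in\mathrm{Max}(S)$ be a point at
which $\CV_z$ is semistable. Assume that, for the induced refinement of
$\BD_\st(\CV_z)$, the index $s$ is strongly marked with partner $t$ and
$\CL$-invariant $\CL$. Then the differential
\begin{equation}\label{eq:main}
\frac{\dd\delta_t(p)}{\delta_t(p)}-\frac{\dd\delta_s(p)}{\delta_s(p)}
+\CL\,(\dd w_{\delta_t}-\dd w_{\delta_s})
\end{equation}
vanishes at $z$.
\end{thm}

In \cite{Xie1} Frobenius is also assumed to be semisimple on
$\BD_\st(\CV_z)$. Like \cite{Xie2}, we need neither this assumption nor
\'etaleness. We keep the base field $\BQ_p$ of \cite{Xie1}.

Here is the argument in outline. Let $\nabla$ be the infinitesimal
generator of $\Gamma$. Differentiating $\varphi$ and $\nabla$ along a
tangent vector at $z$ gives two triangular endomorphisms $A$ and $B$.
Their diagonal entries $a_i$ and $b_i$ are the derivatives of
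$\log\delta_i(p)$ and of $w_{\delta_i}$. Write $A$ and $B$ in a suitable
basis of $\BD_\st(\CV_z)$, and let $f$ and $g$ be their $(s,t)$-entries.
These are functions of a variable $T$. The relation
$\nabla\varphi=\varphi\nabla$ gives
\[
\nabla f=p^{-1}\varphi(g)-g .
\]
Taking a residue shows that, for large $m$,
\[
(\text{coefficient of $\log T$ in $f$})
+\sum_{\zeta\text{ of order }p^m}g(\zeta-1)=0 .
\]
The monodromy shows that the first term is $(1-p^{-1})(a_t-a_s)$. The
Hodge filtration shows that the second is $(1-p^{-1})\CL(b_t-b_s)$. This
proves the theorem.

The one substantial result we quote is Berger's dictionary between
$(\varphi,\Gamma)$-modules and filtered $(\varphi,N)$-modules, which is
already needed to state Theorem \ref{thm:main}. It is recalled in
Section \ref{sec:robba}, and Section \ref{sec:L} defines the terms in
the theorem. The proof occupies Sections \ref{sec:res}--\ref{sec:proof}:
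Section \ref{sec:res} computes the residue, Section \ref{sec:corner}
studies the $(s,t)$-entry, and Section \ref{sec:proof} puts the two
together. Section \ref{sec:compare} compares the argument with earlier
ones and records the ideas it borrows.

\section*{Notation}

The coefficient field $E\subset\BC_p$ is finite over $\BQ_p$. A
subscript $z$ denotes the fibre at $z\in\mathrm{Max}(S)$, and $E_z$ is
the residue field there. We take $\log p=0$, both on $\BC_p^\times$ and
for the embedding of $\mathbf{B}_\st$ in $\mathbf{B}_{\mathrm{dR}}$, and
we normalize the monodromy by $N(\log[\tilde p])=-1$. The weight
$w_\delta\in S$ of a continuous character
$\delta:\BQ_p^\times\to S^\times$ is defined by
$\log\delta(u)=w_\delta\log u$ for $u$ near $1$. These are the
conventions of \cite{Xie1}. Since $t$ is an index, we write $\tau$ for
$\log(1+T)$.

\section{The Robba ring and Berger's dictionary}\label{sec:robba}

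The Robba ring $\CR=\CR_E$ consists of the Laurent series in $T$ over
$E$ that converge on some annulus $r\le|T|<1$. Frobenius and
$\gamma\in\Gamma=\BZ_p^\times$ act by $\varphi(T)=(1+T)^p-1$ and
$\gamma(T)=(1+T)^\gamma-1$. A $(\varphi,\Gamma)$-module is a finite free
$\CR$-module with commuting continuous semilinear actions of $\varphi$
and $\Gamma$, such that the matrix of $\varphi$ is invertible.

Every such module carries the operator $\nabla$ given by the action of
$1\in\mathrm{Lie}\,\Gamma=\BQ_p$ \cite[\S III.1]{Be08}. It is
functorial, commutes with $\varphi$, and satisfies the Leibniz rule with
respect to the derivation
\[
\nabla=\tau\,(1+T)\frac{\dd}{\dd T}\quad\text{of }\CR .
\]

Put $\Rlog=\CR[1/\tau][\ell]$, where $\ell$ is a variable that stands
for $\log T$. Thus
\[
\varphi(\ell)=p\ell+\log\frac{\varphi(T)}{T^p},\qquad
\gamma(\ell)=\ell+\log\frac{\gamma(T)}{T},\qquad
\nabla\ell=\tau\,\frac{1+T}{T}.
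\]
The monodromy on $\Rlog$ is $N=-\frac{p}{p-1}\frac{\dd}{\dd\ell}$.

We regard $g\in\Rlog$ as a function near $|T|=1$, with $\ell(x)=\log x$.
Its poles lie among the zeros $\zeta-1$ ($\zeta\in\mu_{p^\infty}$) of
$\tau$. For $\zeta$ of order $p^m$, with $m$ large in terms of $g$, its
Laurent expansion at $\zeta-1$ is
\[
\iota_\zeta(g)=g\bigl(\zeta\exp(\tau/p^m)-1\bigr)\in\BC_p((\tau)).
\]

For a $(\varphi,\Gamma)$-module $M$, the space
$\BD_\st(M)=(\Rlog\otimes_\CR M)^\Gamma$ is a filtered
$(\varphi,N)$-module over $E$. In particular $\varphi$ is bijective on
it and $N\varphi=p\varphi N$. One calls $M$ \emph{semistable} if
$\dim_E\BD_\st(M)$ equals the rank of $M$.

\begin{thm}[Berger]\label{thm:berger}
If $V$ is a semistable $E$-representation of $G_{\BQ_p}$, then its
$(\varphi,\Gamma)$-module $\BD_\rig(V)$ is semistable and
$\BD_\st(\BD_\rig(V))=\BD_\st(V)$. For any semistable $M$, with
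$D=\BD_\st(M)$, the following hold.
\begin{enumerate}
\item[\rm(a)] We have $\Rlog\otimes_ED=\Rlog\otimes_\CR M$, compatibly
with $\varphi$, $\nabla$ and $N$. Here $\nabla=0$ on $D$ and $N=0$ on
$M$.
\item[\rm(b)] Fix a basis of $M$. For all large $m$ and all $\zeta$ of
order $p^m$, its image under $\iota_\zeta\otimes\varphi^{-m}$ is a basis
of the $\BC_p[[\tau]]$-lattice
\[
\Lambda=\sum_{j\in\BZ}\tau^{-j}\BC_p[[\tau]]\otimes_E\Fil^jD
\ \subset\ \BC_p((\tau))\otimes_ED .
\]
\item[\rm(c)] If $M'\subset M$ is a saturated
$(\varphi,\Gamma)$-submodule, then $M'$ and $M/M'$ are semistable.
Moreover $\BD_\st(M')\subset D$ and $\BD_\st(M/M')=D/\BD_\st(M')$ carry
the induced filtrations.
\end{enumerate}
\end{thm}

This is \cite[Th\'eor\`emes A and C]{Be08}. Parts (a) and (b) express
the construction of $M$ from $D$ in \cite[\S II.2]{Be08}. For the
formulation in terms of $\BD_\st(M)$, and for (c), see
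\cite[1.2.4, 1.2.8, 1.2.9]{Ben}. These references use coefficients in
$\BQ_p$. The field $E$ acts by functoriality, and our form of (b) is
obtained by extending scalars along the $E$-algebra maps
$E\otimes_{\BQ_p}\BQ_p(\mu_{p^m})\to\BC_p$.

\section{Triangulations and $\CL$-invariants}\label{sec:L}

Let $\CR_S$ be the Robba ring with coefficients in $S$. For a character
$\delta$ as above, $\CR_S(\delta)$ is free on a generator $e$ with
$\varphi(e)=\delta(p)e$ and $\gamma(e)=\delta(\gamma)e$, so that
$\nabla e=w_\delta e$. A \emph{triangulation} with parameters
$(\delta_1,\dots,\delta_n)$ of a $(\varphi,\Gamma)$-module $\CM$ over
$\CR_S$ is a chain of $(\varphi,\Gamma)$-submodules
\[
0=\CM_0\subset\CM_1\subset\dots\subset\CM_n=\CM,\qquad
\CM_i/\CM_{i-1}\cong\CR_S(\delta_i).
\]
A triangulation of $\CV$ means one of $\CM=\BD_\rig(\CV)$, a module
whose fibre at $z$ is $\BD_\rig(\CV_z)$ \cite{BeCo,KL}. If $\CM_z$ is
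semistable, then by Theorem \ref{thm:berger}(c) the spaces
$\CF_i=\BD_\st(\CM_{i,z})$ form a full flag of $D=\BD_\st(\CM_z)$ stable
under $\varphi$ and $N$. This is the induced \emph{refinement}. In the
next definition we write $E$ for $E_z$.

\begin{defn}\label{defn:marked}
Let $1\le s<t\le n$ and $\CL\in E$, and give
$\overline D=\CF_t/\CF_{s-1}$ the induced Hodge filtration. The index
$s$ is \emph{strongly marked, with partner $t$ and $\CL$-invariant
$\CL$}, if there is a decomposition
$\overline D=Ee_s\oplus L\oplus Ee_t$ such that:
\begin{enumerate}
\item[(i)] $Ee_s=\CF_s/\CF_{s-1}$ and
$Ee_s\oplus L=\CF_{t-1}/\CF_{s-1}$;
\item[(ii)] $L$ is stable under $\varphi$ and $N$, $Ne_t=e_s$, and
$\varphi(e_t)=\alpha e_t$ for some $\alpha\in E^\times$;
\item[(iii)] for some integer $k$,
\[
e_t+\CL e_s\ \in\ \Fil^k\overline D\ \subset\ E(e_t+\CL e_s)\oplus L .
\]
\end{enumerate}
\end{defn}

It follows from $N\varphi=p\varphi N$ and (i) that
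$\varphi(e_s)=p^{-1}\alpha e_s$ and $Ne_s=0$.

\begin{rem}
Let us check that this covers the definition in \cite[\S4.2]{Xie1},
where $t$ and $\CL$ are written $t_\CF(s)$ and $\CL_{\CF,s}$. There one
asks for a ``perfect $s$-decomposition''. An $s$-decomposition satisfies
(i) and (ii). The plane $Ee_s\oplus Ee_t$ then has two filtrations, one
as a subspace of $\overline D$ and one as the quotient $\overline D/L$.
In a perfect decomposition their jumps, denoted $k_s,k'_t$ and
$k'_s,k_t$ respectively, satisfy $k_s\le k'_s<k'_t\le k_t$, and the
intermediate step of each is the line $E(e_t+\CL_{\CF,s}e_s)$. So for
$k=k'_t$ the $k$-th step of both filtrations is this line, which is
exactly (iii).

We prove the formula for any data satisfying (i)--(iii). Hence we never
need to know that $t$ and $\CL$ are determined by $s$.
\end{rem}

\section{A residue formula}\label{sec:res}

For $g\in\CR\oplus E\ell$ and large $m$, put
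\[
\Tr_m(g)=\sum_{\zeta\text{ of order }p^m}g(\zeta-1).
\]

\begin{prop}\label{prop:res}
Suppose that $f,g\in\CR\oplus E\ell$ satisfy
$\nabla f=p^{-1}\varphi(g)-g$, and let $a$ be the coefficient of $\ell$
in $f$. Then $a+\Tr_m(g)=0$ for all large $m$.
\end{prop}

\begin{proof}
Write $\CR=\CR^+\oplus\CR^-$, separating the non-negative from the
negative powers of $T$. Clearly $\varphi$ preserves $\CR^+$. Since
$\varphi(T)/T^p\in1+pT^{-1}\BZ[T^{-1}]$, it also preserves $\CR^-$, and
$p^{-1}\varphi(\ell)-\ell\in\CR^-$. Write $g=g^++g^-$ with
$g^+\in\CR^+$ and $g^-\in\CR^-\oplus E\ell$. Then the two components of
$h=\nabla f\in\CR$ are
\[
h^\pm=p^{-1}\varphi(g^\pm)-g^\pm\in\CR^\pm .
\]

Let $r_m=|\zeta-1|$ for $\zeta$ of order $p^m$. Take $m\ge2$ so large
that all the series above converge on $r_m\le|T|<1$, and choose
$r\in p^{\BQ}$ with $r_m<r<r_{m+1}$. For a differential form that is
analytic on the circle $|T|=r$, let $\res$ denote the coefficient of
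$\dd T/T$ in its Laurent expansion on that circle. If $u\in\CR$
converges there, expanding $1/(T-x)$ in a geometric series gives
\begin{equation}\label{eq:cauchy}
\res\frac{u\,\dd T}{T-x}=
\begin{cases}u^+(x)&\text{if }|x|<r,\\ -u^-(x)&\text{if }|x|>r.
\end{cases}
\end{equation}
For $j>m$ consider the form
\[
\omega_j=\dd\log\bigl((1+T)^{p^j}-1\bigr)
=\sum_{\zeta\in\mu_{p^j}}\frac{\dd T}{T-(\zeta-1)} .
\]
By \eqref{eq:cauchy},
\[
\res(h\,\omega_j)=\sum_{\zeta\in\mu_{p^m}}h^+(\zeta-1)
-\sum_{i=m+1}^{j}\Tr_i(h^-).
\]
In these sums $\varphi(g^\pm)(\zeta-1)=g^\pm(\zeta^p-1)$, and
$\zeta\mapsto\zeta^p$ is $p$-to-one. So the first sum equals
$-\Tr_m(g^+)$. The second telescopes, because
$\Tr_i(h^-)=\Tr_{i-1}(g^-)-\Tr_i(g^-)$. Hence
\begin{equation}\label{eq:finite}
\res(h\,\omega_j)=-\Tr_m(g)+\Tr_j(g^-).
\end{equation}

Now let $j\to\infty$. On our circle $\tau$ is invertible, and
$(1+T)^{p^j}=\exp(p^j\tau)$ for large $j$. Therefore
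\[
\omega_j=\frac{p^j\tau}{1-\exp(-p^j\tau)}\cdot\frac{\dd\tau}{\tau}
\ \longrightarrow\ \frac{\dd\tau}{\tau}
\]
uniformly on the circle. As $h\,\dd\tau/\tau=\dd f$, the left side of
\eqref{eq:finite} tends to $\res(\dd f)=a$.

It remains to see that $\Tr_j(g^-)\to0$. Write $g^-=u+b\ell$ with
$u\in\CR^-$ and $b\in E$. The product of the $\zeta-1$ over all $\zeta$
of order $p^j$ is $\pm p$, so $\Tr_j(\ell)=\log(\pm p)=0$. Finally,
\eqref{eq:cauchy} gives
$\Tr_j(u)=\res\bigl(u\,(\omega_{j-1}-\omega_j)\bigr)$, which tends
to $0$.
\end{proof}

\section{The corner entry of a triangular endomorphism}
\label{sec:corner}

Let $M$ be a semistable $(\varphi,\Gamma)$-module of rank $n$ over $\CR$
with a triangulation $(M_i)$. Assume that $1$ is strongly marked with
partner $n$ and $\CL$-invariant $\CL$, and fix a decomposition
\[
D=\BD_\st(M)=Ee_1\oplus L\oplus Ee_n
\]
as in Definition \ref{defn:marked}. Let $e_1^*$ and $e_n^*$ be the
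coordinates along $e_1$ and $e_n$, extended linearly to any ring of
scalars. By (ii), every $y\in\Rlog\otimes_ED$ satisfies
\begin{equation}\label{eq:coord}
\begin{gathered}
e_1^*(\nabla y)=\nabla(e_1^*y),\qquad
e_1^*(\varphi y)=p^{-1}\alpha\,\varphi(e_1^*y),\\
e_1^*(Ny)=N(e_1^*y)+e_n^*y .
\end{gathered}
\end{equation}
By Theorem \ref{thm:berger}(a), an $\CR$-linear endomorphism $X$ of $M$
extends to an $\Rlog$-linear endomorphism of $\Rlog\otimes_ED$ that
commutes with $N$. Its \emph{corner entry} is
\[
c(X)=e_1^*(Xe_n)\in\Rlog .
\]

\begin{prop}\label{prop:corner}
Suppose that $X$ preserves each $M_i$ and acts on $M_i/M_{i-1}$ by a
constant $x_i\in E$. Then
\[
c(X)\in\CR+(1-p^{-1})(x_n-x_1)\,\ell,
\]
and $\Tr_m(c(X))=(1-p^{-1})\,\CL\,(x_n-x_1)$ for all large $m$.
\end{prop}

\begin{proof}
Put $c=c(X)$ and $x=x_n-x_1$. Since
$\Rlog\otimes_\CR M_i=\Rlog\otimes_E\CF_i$, condition (i) gives
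\begin{equation}\label{eq:diag}
Xe_1=x_1e_1,\qquad e_n^*\circ X=x_ne_n^* .
\end{equation}
Apply $e_1^*$ to $N(Xe_n)=X(Ne_n)=x_1e_1$. By \eqref{eq:coord} we get
$Nc+x_n=x_1$, that is,
\[
c=c_0+(1-p^{-1})\,x\,\ell\qquad\text{with }c_0\in\CR[1/\tau].
\]

Let $\zeta$ have order $p^m$, with $m$ large. Regard $X$ as an element
of $\Rlog\otimes_E\mathrm{End}(D)$, write $\varphi_D$ for the
$E$-linear Frobenius of $D$, and put
\[
X_\zeta=\varphi_D^{-m}\,\iota_\zeta(X)\,\varphi_D^{m}
\in\BC_p((\tau))\otimes_E\mathrm{End}(D).
\]
If $U$ is the matrix of $X$ in a basis of $M$, then $\iota_\zeta(U)$ is
the matrix of $X_\zeta$ in the basis of $\Lambda$ given by Theorem
\ref{thm:berger}(b). The entries of $U$ lie in $\CR$, so $X_\zeta$
preserves $\Lambda$.

By (iii), the vector $v=e_n+\CL e_1$ lies in $\tau^k\Lambda$. Also by
(iii), the linear form $\lambda=e_1^*-\CL e_n^*$ kills $\Fil^kD$, so it
maps $\tau^k\Lambda$ into $\tau\BC_p[[\tau]]$. Hence
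$\lambda(X_\zeta v)\in\tau\BC_p[[\tau]]$. On the other hand,
$\varphi_De_n=\alpha e_n$ and
$e_1^*\circ\varphi_D=p^{-1}\alpha e_1^*$, and \eqref{eq:diag} holds for
$X_\zeta$ too. Therefore
\[
\lambda(X_\zeta v)=p^m\iota_\zeta(c)+\CL x_1-\CL x_n .
\]
It follows that $c$ has no pole at $\zeta-1$ and that
$c(\zeta-1)=p^{-m}\CL x$.

Thus $c_0$ has no poles on some annulus $r\le|T|<1$, which means that
$c_0\in\CR$. Summing over the $p^m-p^{m-1}$ roots of unity of order
$p^m$ gives the value of $\Tr_m(c)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem \ref{thm:main} is the case $\CM=\BD_\rig(\CV)$ of the next
statement.

\begin{thm}\label{thm:general}
Let $\CM$ be a $(\varphi,\Gamma)$-module over $\CR_S$ with a
triangulation of parameters $(\delta_1,\dots,\delta_n)$, and let
$\CM_z$ be semistable. If $s$ is strongly marked for the induced
refinement, with partner $t$ and $\CL$-invariant $\CL$, then the
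differential \eqref{eq:main} vanishes at $z$.
\end{thm}

\begin{proof}
It suffices to evaluate \eqref{eq:main} on each tangent vector
$S\to E_z[Z]/(Z^2)$ at $z$. Base change preserves the triangulation,
since its graded pieces are free. So we may assume that $E_z=E$ and
$S=E[Z]/(Z^2)$. By Theorem \ref{thm:berger}(c) we may also replace $\CM$
by $\CM_t/\CM_{s-1}$, and so assume that $s=1$ and $t=n$. Then
$M=\CM_z$ is as in Section \ref{sec:corner}. Define $a_i,b_i\in E$ by
\[
\delta_i(p)=\delta_{i,z}(p)(1+Za_i),\qquad
w_{\delta_i}=w_{\delta_{i,z}}+Zb_i .
\]
We must show that $a_n-a_1+\CL(b_n-b_1)=0$.

Lift the standard generator of each $\CR_S(\delta_i)$ to $\CM_i$. This
gives a basis of $\CM$, and hence an identification $\CM=M\oplus ZM$ of
$\CR_S$-modules. In this basis the operators $\varphi_\CM$ and
$\nabla_\CM$ of $\CM$ have upper triangular matrices, with diagonal
entries $\delta_i(p)$ and $w_{\delta_i}$ respectively. In terms of the
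operators $\varphi$ and $\nabla$ of $M$, we therefore have
\[
\varphi_\CM=(1+ZA)\,\varphi,\qquad \nabla_\CM=\nabla+ZB .
\]
Here $A$ and $B$ are $\CR$-linear endomorphisms of $M$ that preserve
each $M_i$ and act on $M_i/M_{i-1}$ by $a_i$ and $b_i$.

The operators $\varphi_\CM$ and $\nabla_\CM$ commute on $\CM$, hence on
$\Rlog\otimes_\CR\CM$. Comparing coefficients of $Z$ gives
\[
\nabla A\varphi+B\varphi=A\varphi\nabla+\varphi B
\qquad\text{on }\Rlog\otimes_\CR M=\Rlog\otimes_ED .
\]
Evaluate this at $e_n$. Since $\varphi e_n=\alpha e_n$ and
$\nabla e_n=0$, we obtain
$\alpha\nabla(Ae_n)+\alpha Be_n=\varphi(Be_n)$. Now apply $e_1^*$, use
\eqref{eq:coord}, and divide by $\alpha$:
\begin{equation}\label{eq:ode}
\nabla c(A)=p^{-1}\varphi(c(B))-c(B).
\end{equation}
By Proposition \ref{prop:corner}, both $c(A)$ and $c(B)$ lie in
$\CR\oplus E\ell$. The same proposition gives the coefficient of $\ell$
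in $c(A)$ and the value of $\Tr_m(c(B))$. Proposition \ref{prop:res},
applied to \eqref{eq:ode}, therefore reads
\[
(1-p^{-1})(a_n-a_1)+(1-p^{-1})\,\CL\,(b_n-b_1)=0 .\qedhere
\]
\end{proof}

\section{Relation with the cohomological proofs}\label{sec:compare}

Following Colmez \cite{Cz2010}, the proof in \cite{Xie1} starts from the
Galois cocycle of the deformation, with values in
$\mathrm{End}(\CV_z)$. The triangulation is not visible on that cocycle.
It has to be recovered, up to coboundaries in $\mathbf{B}_\st$, from
crystalline periods of exterior powers; this is the ``projection
vanishing property''. Galois cohomology of period rings, a duality for
marked indices and a change of Hodge filtration then reduce the problem
to an auxiliary three-dimensional representation, to which Tate duality
is applied. The proof in \cite{Xie2} also combines projection vanishing
with the reciprocity law.

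In our argument $A$ and $B$ are triangular from the start, so no
projection vanishing is needed. The reduction to small dimension is
replaced by the evaluation of $\lambda(X_\zeta v)$ in Proposition
\ref{prop:corner}. Tate duality and the reciprocity law, which are used
even in the rank two argument of \cite{Pott}, are replaced by
Proposition \ref{prop:res}. In particular the rank two formula is proved
here along with the rest.

Several ingredients come from earlier work. The theorem, the notion of a
strongly marked index, and the focus on the entries $(s,s)$, $(s,t)$ and
$(t,t)$ are Xie's. The description of trianguline deformations by
flag-preserving endomorphisms is standard; see \cite{BC,Chen}. The pair
$(A,B)$ is a cocycle for a $(\varphi,\nabla)$-complex of the kind used
by Fourquaux and Xie \cite{FX}. That a residue computes the trace map of
local duality is due to Herr \cite{Herr}, and Proposition
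\ref{prop:res} should be seen as an elementary form of explicit
reciprocity. It is close in spirit to the computations with $\log T$ by
which Colmez \cite{Cz2008} and Benois \cite[\S1.5]{Ben} describe
extensions of rank one modules, and to Besser's residue calculus for
functions with logarithmic terms \cite{Bes}. Our contribution is the
direct passage, in any rank, from the deformation to the scalar equation
\eqref{eq:ode} and from that equation to the formula.

\end{document}
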